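\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{The ellipsoid maximization conjecture for radial mean bodies:\\ the planar inequality and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellipsoids have been conjectured to maximize the ratio $V(R_pK)/V(R_qK)$ of the volumes of two radial mean bodies of a convex body $K\subset\mathbb R^n$ whenever $-1<p<q$.
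This was known for $p\le n\le q$.
We prove the conjecture, with its equality cases, in the plane for all $-1<p<q\le2$, and in every dimension for $n-1\le p<q\le n$.
We also show that it is false above the dimension: for each $p>n$ it fails for all large $q$, and for $p\ge3n+4$ it fails for all $q>p$.
Thus in the plane it holds for all $q>p$ exactly when $p\le2$.
The planar proof rests on a sharp inequality for chords of flotation and on a one-dimensional inequality for power means of concave functions.
\end{abstract}

\section{Introduction}\label{sec_introduction}

For $p>-1$, the radial mean body $R_pK$ of a convex body $K\subset\mathbb R^n$ records in each direction the $p$th mean of the distance from a point of $K$ to the boundary (Definition~\ref{def_mean_body}).
Gardner and Zhang~\cite{GardnerZhang} introduced these bodies as a family joining the polar projection body $\Pi^*K$ to the difference body $DK$.
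They proved that simplices minimize the affine invariant $V(R_pK)/V(R_qK)$ for $p<q$.
The opposite extreme is the subject of the ellipsoid maximization conjecture, which we state in the form recorded by Zhang and Qiu~\cite{ZhangQiu}.
Here $B$ is the unit ball.

\begin{question}[{\cite[p.~35]{XiZhao}, \cite{ZhangQiu}}]\label{q_main}
Let $-1<p<q$. Does every convex body $K\subset\mathbb R^n$ satisfy
\begin{equation}\label{eq_conjecture}
\frac{V(R_pK)}{V(R_qK)}\le\frac{V(R_pB)}{V(R_qB)},
\end{equation}
with equality only for ellipsoids?
\end{question}

Haddad and Ludwig~\cite{HaddadLudwig,HaddadLudwigHLS} gave a positive answer for nonzero parameters with $p\le n\le q$.
Since $V(R_nK)=V(K)$, the ratio then splits into two factors, and symmetrization increases each of them.
If $p$ and $q$ lie on the same side of $n$, symmetrization moves the numerator and the denominator in the same direction, and one has to compare two isoperimetric deficits.
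Xi and Zhao~\cite{XiZhao} proposed to attack this case through the first variation.
Zhang and Qiu~\cite{ZhangQiu} then proved that the strictly convex stationary bodies of $V(R_qK)/V(K)$, $q\ne0,n$, are ellipsoids.
They also found infinitely many polytopes that are stationary for all the ratios in~\eqref{eq_conjecture}, so the first variation alone cannot identify the maximizer.
To our knowledge, \eqref{eq_conjecture} has not been proved in any dimension $n\ge2$ for any pair of parameters lying strictly on one side of $n$.

\textbf{Main results.} In the plane we prove the conjecture in the whole range below the dimension.

\begin{theorem}\label{thm_plane}
Let $-1<p<q\le2$. Every convex body $K\subset\mathbb R^2$ satisfies~\eqref{eq_conjecture}, with equality if and only if $K$ is an ellipse.
\end{theorem}

In higher dimensions the method covers an interval of parameters below $n$.

\begin{theorem}\label{thm_higher}
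Let $n\ge3$ and $n-1\le p<q\le n$. Every convex body $K\subset\mathbb R^n$ satisfies~\eqref{eq_conjecture}, with equality if and only if $K$ is an ellipsoid.
\end{theorem}

Above the dimension the conjecture breaks down. Put
\begin{equation}\label{eq_lambda}
\lambda_n(p)=\frac{(p-n)\bigl[(3n+8)p+3n^2+12n+8\bigr]}{(n+p+2)^2(n+p+4)}.
\end{equation}

\begin{theorem}\label{thm_counter}
Let $n\ge2$ and $n<p<q$. If $\lambda_n(p)>\lambda_n(q)$, then~\eqref{eq_conjecture} fails for smooth origin-symmetric convex bodies arbitrarily close to $B$.
This happens for every $p>n$ once $q$ is large enough, and for all $q>p$ if $p\ge3n+4$.
\end{theorem}

Together with the theorem of Haddad and Ludwig, these results show that ellipses maximize $V(R_pK)/V(R_qK)$ for all $q>p$ if and only if $p\le2$.
They do not settle every pair of parameters; the remaining cases are listed in Section~\ref{sec_conclusion}.

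Letting $p\to-1$ gives a family of inequalities stronger than the planar Petty projection inequality, which is the case $q=2$.

\begin{corollary}\label{cor_petty}
For $-1<q\le2$, every convex body $K\subset\mathbb R^2$ satisfies
\[
\frac{V(K)V(\Pi^*K)}{V(B)V(\Pi^*B)}\le\frac{V(R_qK)/V(K)}{V(R_qB)/V(B)},
\]
with equality if and only if $K$ is an ellipse.
\end{corollary}

The Euclidean counterpart of Question~\ref{q_main} is Davy's problem on ratios of chord length moments~\cite{Davy}.
The planar case corresponding to $q=1$ in Corollary~\ref{cor_petty} was conjectured by Heinrich and recently proved by Luo and Wei~\cite{LuoWei}, using conformal mapping and the liquid drop model.
H\"older's inequality does not pass from the Euclidean statement to the affine one, or back, and our method is different.

The geometric input for Theorem~\ref{thm_plane} is the following inequality.
For a planar convex body $K$, $u\in S^1$ and $0<t<1$, let $\ell_K(u,t)$ be the length of the chord with direction $u$ that has the fraction $t$ of the area of $K$ on its right.

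\begin{theorem}\label{thm_flotation}
For every convex body $K\subset\mathbb R^2$ and $0<s<1/2$, the quantity
\[
P_s(K)=\frac1{3V(K)}\int_0^s\int_{S^1}\ell_K(u,t)^2\,du\,dt
\]
satisfies $P_s(K)\le P_s(B)$, with equality if and only if $K$ is an ellipse.
\end{theorem}

By the Blaschke--Petkantschin formula, $P_s(K)$ is the probability that the line through two independent uniform points of $K$ cuts off less than the fraction $s$ of the area.
In particular, $P_s$ is affine invariant.
Integrating Theorem~\ref{thm_flotation} in $s$ recovers Blaschke's theorem that ellipses are extremal in Sylvester's four point problem.

The proofs of Theorems~\ref{thm_plane} and~\ref{thm_higher} work one direction at a time.
We write the $n$th power of the radial function of $R_pK$ as a power mean of a monotone function of one variable, which we call a profile, and we linearize this mean at the profile of the ball.
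The linearization error is nonincreasing in $p$, separately in each direction.
The linear term can be averaged over the sphere, and a rearrangement inequality shows that its average is increasing in $p$.
For Theorem~\ref{thm_higher} this is the Riesz inequality, which also underlies the work of Haddad and Ludwig.
In the plane, Theorem~\ref{thm_flotation} takes its place and reaches all $p>-1$.

Section~\ref{sec_preliminaries} fixes notation.
Section~\ref{sec_profiles} introduces the profiles and their functionals, and Section~\ref{sec_rearrangement} proves the rearrangement inequalities, including Theorem~\ref{thm_flotation}.
The positive results are proved in Section~\ref{sec_maximization}, and Theorem~\ref{thm_counter} in Section~\ref{sec_counter}.
Appendix~\ref{app_technical} contains the estimate needed for negative parameters.

\section{Preliminaries}\label{sec_preliminaries}

We write $V$ for volume in $\mathbb R^n$, $n\ge2$, and $\langle f\rangle$ for the mean value of $f$ on $\Sn$.
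For a positive function $Z$ on $(0,1)$, put $\|Z\|_a=(\int_0^1Z^a\,dt)^{1/a}$; for $a=0$ this is the geometric mean.
The digamma function is $\psi=\Gamma'/\Gamma$.

For a convex body $K$, let $\rho_{K,x}$ be its radial function with respect to $x\in K$, and let $X_K(y,u)$ be the length of $K\cap(y+\mathbb Ru)$.
The covariogram is $G_K(z)=V(K\cap(K+z))$.
The radial function of $DK=K-K$ is the maximal chord length in the given direction, and that of $\Pi^*K$ is the reciprocal of the $(n-1)$-volume of $K|u^\perp$.

\begin{definition}[\cite{GardnerZhang}]\label{def_mean_body}
For $p>-1$, $p\ne0$, the radial mean body $R_pK$ is given by
\begin{equation}\label{eq_mean_body}
\rho_{R_pK}(u)^p=\frac1{V(K)}\int_K\rho_{K,x}(u)^p\,dx
=\frac1{(p+1)V(K)}\int_{u^\perp}X_K(y,u)^{p+1}\,dy .
\end{equation}
The body $R_0K$ is defined by continuity.
\end{definition}

The quantity
\[
v_p(K)=\frac{V(R_pK)/V(K)}{V(R_pB)/V(B)}
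\]
is affine invariant and continuous in $p$.
It equals $1$ if $K$ is an ellipsoid or if $p=n$.
Inequality~\eqref{eq_conjecture} says that $v_p(K)\le v_q(K)$.

\begin{theorem}[{\cite[Theorem~5.5]{GardnerZhang}}]\label{thm_GZ}
Let $c_{n,p}=\binom{n+p}{n}^{1/p}$, extended continuously to $p=0$. For $-1<p<q$,
\[
DK\subseteq c_{n,q}R_qK\subseteq c_{n,p}R_pK\subseteq nV(K)\,\Pi^*K .
\]
\end{theorem}

\begin{theorem}[Riesz; Burchard~\cite{Burchard}]\label{thm_riesz}
Let $A_1,A_2,A_3\subset\mathbb R^n$ have finite positive measure, and let $A_i^*$ be the centered ball with the volume of $A_i$. Then
\[
\int_{A_3}\ind_{A_1}*\ind_{A_2}\le\int_{A_3^*}\ind_{A_1^*}*\ind_{A_2^*}.
\]
If equality holds and the three radii satisfy the strict triangle inequalities, then the sets $A_i$ are homothetic ellipsoids up to null sets.
\end{theorem}

\section{Profiles and the auxiliary functionals}\label{sec_profiles}

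Until the end of Section~\ref{sec_maximization} we normalize $V(K)=V(B)$ and write
\[
a=p/n,\qquad b=1-a.
\]

\subsection{Radial profiles and chord profiles}

\begin{definition}\label{def_profiles}
Let $u\in\Sn$.
\begin{enumerate}
\item[(i)] The \emph{radial profile} is $Z_u(t)=r^n$, where $r>0$ is determined by $G_K(ru)=(1-t)V(K)$, $0<t<1$. We use it for $n\ge3$ and $n-1<p<n$.
\item[(ii)] For $n=2$, the \emph{chord profile} $Z_u$ is the nondecreasing rearrangement of $\ell_K(u,\cdot)^2$ on $(0,1)$. We use it for $-1<p<2$.
\end{enumerate}
In both cases $Z_*$ is the profile of $B$, and $\overline Z(t)=\langle Z_u(t)\rangle$.
\end{definition}

Profiles are positive and nondecreasing, and they extend continuously to $t=1$ with $Z_u(1)=\rho_{DK}(u)^n$.
The set of $x\in K$ with $\rho_{K,x}(u)\ge r$ has volume $G_K(ru)$.
Hence $\rho_{R_pK}(u)^n=\|Z_u\|_a$ in case (i).
In case (ii), the substitution $V(K)\,dt=X_K\,dy$ in~\eqref{eq_mean_body} gives $\rho_{R_pK}(u)^2=(p+1)^{-2/p}\|Z_u\|_a$.
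In both cases, therefore,
\begin{equation}\label{eq_vp}
v_p(K)=\langle\cN_a(Z_u)\rangle,\qquad
\cN_a(Z_u):=\frac{\|Z_u\|_a}{\|Z_*\|_a}=\Bigl(\frac{\rho_{R_pK}(u)}{\rho_{R_pB}}\Bigr)^n .
\end{equation}
At $p=n$ this gives
\begin{equation}\label{eq_mass}
\int_0^1\overline Z\,dt=\int_0^1Z_*\,dt .
\end{equation}

Chord profiles are concave.
Indeed, the derivative of $\ell_K(u,t)^2$ in $t$ is $2V(K)\,\partial_yX_K$, which is nonincreasing.
Extending $\ell_K(u,\cdot)$ continuously to $[0,1]$, we then have
\[
Z_u(t)=\max_{0\le x\le t}\min\{\ell_K(u,x)^2,\ell_K(u,x+1-t)^2\},
\]
a partial maximum of a jointly concave function.
In particular, $Z_u(t)/t$ is nonincreasing.
The chord profile of the disc is given by
\begin{equation}\label{eq_disc}
Z_*=4(1-y^2),\qquad t=\frac4\pi\int_y^1\sqrt{1-z^2}\,dz,\qquad 0\le y<1 .
\end{equation}

\subsection{Linearization at the ball}

The linearization of $\cN_a$ at $Z_*$ is
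\[
\cL_a(Z)=\int_0^1\frac Z{Z_*}\,d\nu_a,\qquad d\nu_a=\frac{Z_*^a\,dt}{\int_0^1Z_*^a\,dt}.
\]
Near $t=0$, the weight $Z_*^{a-1}$ is of order $t^{p-n}$ in case (i) and of order $t^{(p-2)/3}$ in case (ii).
Also $tZ_u(1)\le Z_u(t)\le Z_u(1)$ in case (ii).
So in the stated ranges $\cN_a(Z_u)$ and $\cL_a(Z_u)$ are finite and smooth in $a$, and we may differentiate under the integral sign.
A dot will denote the derivative in $a$.

For fixed $a$, define
\begin{equation}\label{eq_Lambda}
\Lambda(t)=b\log\frac{Z_*(1)}{Z_*(t)}\ge0,\qquad k_0=\int\Lambda\,d\nu_a,\qquad k(t)=k_0-\Lambda(t),
\end{equation}
and
\[
\Theta_t(s)=s-k(t)(e^s-1),\qquad\Theta_*(s)=s-k_0(e^s-1).
\]
Given a profile $Z$, put
\[
\sigma(t)=b\log\frac{Z(t)}{\cN_a(Z)Z_*(t)},\qquad\sigma_0=\sigma(1).
\]
Since $Z$ is nondecreasing, $\sigma\le\sigma_0+\Lambda$.

\begin{lemma}\label{lem_derivative}
We have
\begin{gather}
\int\!\!\int_0^{\sigma(t)}e^{as/b}\,ds\,d\nu_a(t)=0,\label{eq_constraint}\\
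\dot\cN_a(Z)-\dot\cL_a(Z)=\frac{\cN_a(Z)}{b^2}\int\!\!\int_0^{\sigma(t)}e^{as/b}\,\Theta_t(s)\,ds\,d\nu_a(t).\label{eq_derivative}
\end{gather}
\end{lemma}
\begin{proof}
Let $E_a(\xi)=\int_0^{\log\xi}e^{as}\,ds$.
For every $a$, including $a=0$, the number $N=\cN_a(Z)$ is characterized by
\[
\int_0^1E_a\Bigl(\frac Z{NZ_*}\Bigr)Z_*^a\,dt=0 .
\]
This is~\eqref{eq_constraint}.
By homogeneity we may assume $N=1$ at the given value of $a$.
Put $\xi=Z/Z_*$ and $h=\log Z_*-\int\log Z_*\,d\nu_a=k/b$.
Since $\int\xi^a\,d\nu_a=1$, implicit differentiation gives
\[
\dot\cN_a(Z)=\int\bigl[\dot E_a(\xi)+hE_a(\xi)\bigr]\,d\nu_a .
\]
Moreover, $\dot\cL_a(Z)=\int h\xi\,d\nu_a=\int h(\xi-1)\,d\nu_a$.
The difference is
\[
\int\!\!\int_0^{\log\xi}e^{as}\bigl[s-h(e^{bs}-1)\bigr]\,ds\,d\nu_a,
\]
and replacing $s$ by $s/b$ yields~\eqref{eq_derivative}.
\end{proof}

\begin{lemma}\label{lem_pointwise}
Assume $k_0\le1$. Then $\Theta_t\le0$ on $(-\infty,0]$, $\Theta_t\ge0$ on $[0,\Lambda(t)]$, and
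\begin{equation}\label{eq_shift}
\Theta_t(s)\ge\Theta_*(s),\qquad\Theta_t(s+\Lambda(t))\ge\Theta_*(s)\qquad(s\ge0).
\end{equation}
Consequently, $\dot\cN_a(Z)\ge\dot\cL_a(Z)$ if $\sigma_0\le0$ or if $\Theta_*\ge0$ on $[0,\sigma_0]$.
\end{lemma}
\begin{proof}
For $s\le0$ we have $\Theta_t(s)\le s+1-e^s\le0$.
Next, $k\le k_0(1-\Lambda)\le k_0e^{-\Lambda}$.
For $0\le s\le\Lambda$ this gives $k(e^s-1)\le k_0e^{-\Lambda}se^s\le s$.
It also gives
\[
\Theta_t(s+\Lambda)=s+k_0-ke^\Lambda e^s\ge\Theta_*(s).
\]
The first inequality in~\eqref{eq_shift} follows from $k\le k_0$.
Under either hypothesis of the last assertion, the bound $\sigma\le\sigma_0+\Lambda$ now shows that the inner integral in~\eqref{eq_derivative} is nonnegative for every $t$.
\end{proof}

\subsection{Monotonicity of the linearization error}

\begin{proposition}\label{prop_error}
In both cases of Definition~\ref{def_profiles} we have $k_0<1$, and $\dot\cN_a(Z_u)\ge\dot\cL_a(Z_u)$ for every $u$.
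\end{proposition}
\begin{proof}
By~\eqref{eq_vp} and Theorem~\ref{thm_GZ},
\begin{equation}\label{eq_top}
e^{\sigma_0/(n-p)}=\frac{\rho_{DK}(u)}2\cdot\frac{\rho_{R_pB}}{\rho_{R_pK}(u)}\le\frac12c_{n,p}\,\rho_{R_pB}.
\end{equation}

\emph{Radial profiles.}
Since $R_{n-1}B\subseteq R_nB=B$ and $\binom{2n-1}n\le4^{n-1}$, Theorem~\ref{thm_GZ} gives $c_{n,p}\rho_{R_pB}\le c_{n,n-1}\le4$.
Hence $\sigma_0\le\log2$.
The variable $x=Z_*^{1/n}/2\in(0,1)$ has density proportional to $(1-x^2)^{(n-1)/2}$.
Differentiating a beta integral and using $\log(z-\frac12)<\psi(z)<\log z$, we get
\[
k_0=\frac{n-p}2\Bigl[\psi\Bigl(\frac{n+p+2}2\Bigr)-\psi\Bigl(\frac{p+1}2\Bigr)\Bigr]
<\frac12\log\frac{n+p+2}p\le\frac12\log\frac{2n+1}{n-1}<\log2 .
\]
The concave function $\Theta_*$ is therefore nonnegative on $[0,\log2]$, and Lemma~\ref{lem_pointwise} applies.

\emph{Chord profiles.}
The last inclusion of Theorem~\ref{thm_GZ} gives $c_{2,p}\rho_{R_pB}\le\pi$.
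By~\eqref{eq_disc}, the density of $\nu_a$ in the variable $y$ is proportional to $(1-y^2)^{a+1/2}$.
Thus
\[
\sigma_0\le2b\log\frac\pi2,\qquad k_0=b\bigl[\psi(a+2)-\psi(a+\tfrac32)\bigr].
\]
The bracket decreases in $a$.
It equals $2-2\log2$ at $a=-1/2$ and $2\log2-1$ at $a=0$.
Since $b<3/2$, we obtain
\begin{equation}\label{eq_planar_bounds}
\sigma_0<1.355,\qquad k_0<0.614\,b<0.921 .
\end{equation}
If $p\ge0$, then $b\le1$, so $\sigma_0<1$ and $k_0<0.39<1/(e-1)$.
Then $\Theta_*\ge0$ on $[0,1]$, and Lemma~\ref{lem_pointwise} applies.
The case $p<0$ is Lemma~\ref{lem_negative} below.
\end{proof}

For $p$ close to $-1$, the inner integral in~\eqref{eq_derivative} can be negative for some $t$.
Concavity of the profile compensates for this.

\begin{lemma}\label{lem_negative}
Let $n=2$ and $-1<p<0$. Every chord profile satisfies $\dot\cN_a(Z)\ge\dot\cL_a(Z)$.
\end{lemma}

The idea is that a concave profile cannot have a narrow peak at $t=1$.
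By~\eqref{eq_constraint}, a wide peak forces $\sigma$ to be negative further out, where $\Lambda$ is larger, and the gain there exceeds the loss at the peak.
The proof, which uses only~\eqref{eq_planar_bounds} and Lemmas~\ref{lem_derivative} and~\ref{lem_pointwise}, is in Appendix~\ref{app_technical}.

\section{Rearrangement inequalities}\label{sec_rearrangement}

We now compare the averaged profile $\overline Z$ with $Z_*$.
The starting point is a standard consequence of the Riesz inequality.

\begin{lemma}\label{lem_levels}
Let $f$ be $\ind_K*\ind_K$ or $\ind_K*\ind_{-K}=G_K$, and let $f_*=\ind_B*\ind_B$.
If $K$ is not an ellipsoid and $0<c<V(B)$, then
\[
\int(f-c)_+<\int(f_*-c)_+ .
\]
\end{lemma}
\begin{proof}
The right side is positive, so we may assume that $A=\{f>c\}$ has positive measure. Then
\[
\int(f-c)_+=\int_A(f-c)\le\int_{A^*}(f_*-c)\le\int(f_*-c)_+ .
\]
Equality in the last step forces $A^*$ to be the ball $\{f_*>c\}$, whose radius lies in $(0,2)$.
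In that case Theorem~\ref{thm_riesz} makes the preceding step strict.
\end{proof}

\subsection{Chords of flotation}

\begin{proof}[Proof of Theorem~\ref{thm_flotation}]
Write $V=V(K)=V(B)$ and $u_\theta=(\cos\theta,\sin\theta)$.
For an interior point $x$ of $K$, put $r_x(\theta)=\rho_{K,x}(u_\theta)$.
Let $C_x(\theta)$ be the fraction of the area of $K$ to the right of the line through $x$ with direction $u_\theta$.
Then $C_x$ is a $C^1$ function on the circle, and
\[
C_x(\theta+\pi)=1-C_x(\theta),\qquad VC_x'(\theta)=\tfrac12\bigl[r_x(\theta)^2-r_x(\theta-\pi)^2\bigr].
\]
Define
\[
J(x)=\int_0^{2\pi}|C_x'(\theta)|\,\ind_{\{C_x(\theta)<s\}}\,d\theta .
\]
For fixed $\theta$, the value $C_x(\theta)$ is constant as $x$ runs along a chord with direction $u_\theta$.
If this chord has length $\ell$, the integral of $V|C_x'(\theta)|$ along it is
\[
\frac12\int_0^\ell|r^2-(\ell-r)^2|\,dr=\frac{\ell^3}4 .
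\]
Fubini's theorem and the substitution $\ell\,dy=V\,dt$ give
\begin{equation}\label{eq_J}
\int_KJ(x)\,dx=\frac14\int_0^s\int_{S^1}\ell_K(u,t)^2\,du\,dt=\frac{3V}4P_s(K).
\end{equation}

Next let
\[
m(x)=\frac{V(K\cap(2x-K))}V=\frac{(\ind_K*\ind_K)(2x)}V .
\]
In polar coordinates about $x$, the total variation of $C_x$ is
\[
\int_0^{2\pi}|C_x'|\,d\theta=\frac{V(K\mathbin\triangle(2x-K))}V=2(1-m(x)).
\]
We claim that
\begin{equation}\label{eq_J_bound}
J(x)\le(2s-m(x))_+ .
\end{equation}
If $\min C_x\ge s$, then $J(x)=0$.
Otherwise $C_x$ takes values below $s$ and above $1-s$, so it crosses the interval $[s,1-s]$ at least twice.
These crossings contribute at least $2(1-2s)$ to the total variation.
By symmetry, the sets $\{C_x<s\}$ and $\{C_x>1-s\}$ each contribute $J(x)$.
Hence $2J(x)+2(1-2s)\le2(1-m(x))$, which proves the claim.
For the disc, $C_x$ is monotone between its minimum $m(x)/2$ and its maximum, so~\eqref{eq_J_bound} is an equality.

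The function $m$ vanishes outside $K$ and has integral $V/4$.
Thus~\eqref{eq_J} and~\eqref{eq_J_bound} give
\[
\frac{3V}4P_s(K)\le\int_K(2s-m)_+\,dx=2sV-\frac V4+\int_{\mathbb R^2}(m-2s)_+\,dx,
\]
with equality for $K=B$.
Lemma~\ref{lem_levels} with $c=2sV$ shows that $P_s(K)<P_s(B)$ unless $K$ is an ellipse.
For ellipses, equality holds by affine invariance.
\end{proof}

\begin{remark}
The sets $K\cap(2x-K)$ are the Macbeath regions of $K$.
Comparing them with caps is a classical tool in the study of floating bodies; see B\'ar\'any and Larman~\cite{BaranyLarman}.
Counting the crossings of $C_x$ gives a comparison that is exact for ellipses and needs no symmetry of $K$.
\end{remark}

\subsection{Comparison of averaged profiles}

\begin{proposition}\label{prop_majorization}
If $K$ is not an ellipsoid, then in both cases of Definition~\ref{def_profiles},
\[
\int_0^s\overline Z\,dt<\int_0^sZ_*\,dt\qquad(0<s<1).
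\]
\end{proposition}
\begin{proof}
For radial profiles, $V(B)\overline Z(t)$ is the volume of $\{G_K>(1-t)V(B)\}$. Therefore
\[
V(B)^2\int_0^s\overline Z\,dt=\int\bigl(G_K-(1-s)V(B)\bigr)_+,
\]
and Lemma~\ref{lem_levels} applies.

For chord profiles, $\int_0^sZ_u\,dt$ is the least integral of $\ell_K(u,\cdot)^2$ over a set of measure $s$.
Choose the set $(0,s/2)\cup(1-s/2,1)$, which is optimal for the disc.
Since $\ell_K(u,1-t)=\ell_K(-u,t)$, Theorem~\ref{thm_flotation} gives
\[
\int_0^s\overline Z\,dt\le2\int_0^{s/2}\langle\ell_K(u,t)^2\rangle\,dt
<2\int_0^{s/2}\langle\ell_B(u,t)^2\rangle\,dt=\int_0^sZ_*\,dt .\qedhere
\]
\end{proof}

\begin{remark}
The integration in $t$ matters.
Haddad~\cite{Haddad} showed that ellipses do not maximize the area of any single level set $\{G_K\ge\delta V(K)\}$, $0<\delta<1$, among planar convex bodies of given area.
\end{remark}

\section{Ellipsoid maximization}\label{sec_maximization}

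\begin{proof}[Proof of Theorems~\ref{thm_plane} and~\ref{thm_higher}]
Ellipsoids give equality, so assume that $K$ is not an ellipsoid.
We show that $v_p(K)$ is strictly increasing on the open parameter interval of Definition~\ref{def_profiles}.
By continuity, this extends to the endpoints $p=n$ and, for $n\ge3$, $p=n-1$.

Let $p<q$ lie in that interval, and put $a=p/n$ and $a'=q/n$.
By Proposition~\ref{prop_error},
\[
\cN_{a'}(Z_u)-\cN_a(Z_u)\ge\cL_{a'}(Z_u)-\cL_a(Z_u)
\]
for every $u$.
Averaging over $u$ and using~\eqref{eq_vp} and linearity, we find
\[
v_q(K)-v_p(K)\ge\cL_{a'}(\overline Z)-\cL_a(\overline Z).
\]
It remains to prove that $\dot\cL_a(\overline Z)>0$ throughout the interval.
We have $\dot\cL_a(Z)=\int_0^1\omega Z\,dt$, where
\[
\omega=\frac{Z_*^{a-1}\bigl(\log Z_*-\int\log Z_*\,d\nu_a\bigr)}{\int_0^1Z_*^a\,dt}.
\]
The derivative of the numerator with respect to $\log Z_*$ is $Z_*^{a-1}(1-k)$.
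It is positive because $k\le k_0<1$.
So $\omega$ is strictly increasing on $(0,1]$.
Also $\dot\cL_a(Z_*)=0$, since $\cL_a(Z_*)=1$ for all $a$.
Writing $\omega(t)=\omega(1)-\int_t^1d\omega(s)$ and using~\eqref{eq_mass} and Fubini's theorem, we obtain
\[
\dot\cL_a(\overline Z)=\int_0^1\omega\,(\overline Z-Z_*)\,dt
=\int_0^1\Bigl(\int_0^s(Z_*-\overline Z)\,dt\Bigr)d\omega(s).
\]
This is positive by Proposition~\ref{prop_majorization}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_petty}]
By~\eqref{eq_mean_body}, $(p+1)^{1/p}\rho_{R_pK}\to V(K)\rho_{\Pi^*K}$ as $p\to-1$.
The convergence is bounded by Theorem~\ref{thm_GZ}.
Hence $v_p(K)$ tends to the left side of the asserted inequality, whose right side is $v_q(K)$.
For an ellipse both sides equal $1$.
For any other body, $v_p(K)$ is strictly increasing on $(-1,2]$.
\end{proof}

\section{Counterexamples above the dimension}\label{sec_counter}

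Let $Y$ be a spherical harmonic of degree $4$ with $\langle Y^2\rangle=1$, and define $K_\eps$ by
\[
\rho_{K_\eps}^n=1+n\eps Y .
\]
For small $\eps$, this is a smooth origin-symmetric convex body with $V(K_\eps)=V(B)$.

\begin{proposition}\label{prop_second_variation}
For $p>n$,
\[
\log v_p(K_\eps)=\frac{n(n+4)}2\lambda_n(p)\,\eps^2+o(\eps^2).
\]
\end{proposition}
\begin{proof}
Put $W_\eps=(\rho_{R_pK_\eps}/\rho_{R_pB})^p$, so that $v_p(K_\eps)=\langle W_\eps^{n/p}\rangle$.
We need $W_\eps$ to first order and its mean to second order.
Let $\delta_\eps=\ind_{K_\eps}-\ind_B$. For continuous $f$,
\begin{equation}\label{eq_delta}
\int f\delta_\eps\,dx=\int_{\Sn}\int_0^{\eps Y(v)}f\bigl((1+ns)^{1/n}v\bigr)\,ds\,dv .
\end{equation}

\emph{The first order term.}
The chord lengths $X_{K_\eps}$ converge uniformly to $X_B$.
On each line, therefore,
\[
X_{K_\eps}^{p+1}-X_B^{p+1}=(p+1)(X_B^p+o(1))(X_{K_\eps}-X_B),
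\]
and the last factor is the integral of $\delta_\eps$ over that line.
Since $\int|\delta_\eps|=O(\eps)$, formula~\eqref{eq_delta} gives, uniformly in $u$,
\[
\int_{u^\perp}\bigl(X_{K_\eps}^{p+1}-X_B^{p+1}\bigr)\,dy=(p+1)\,\eps\int_{\Sn}(2|u\cdot v|)^pY(v)\,dv+o(\eps).
\]
The same formula holds with $Y$ replaced by $1$.
In that case, scaling shows that the coefficient of $\eps$ is $(n+p)\int X_B^{p+1}dy$.

Under the probability measure proportional to $|u\cdot v|^p\,dv$, the variable $z=u\cdot v$ has second moment $\frac{p+1}{n+p}$ and fourth moment $\frac{(p+1)(p+3)}{(n+p)(n+p+2)}$.
The normalized Gegenbauer polynomial
\[
\frac{(n+2)(n+4)z^4-6(n+2)z^2+3}{n^2-1}
\]
therefore has mean $\frac{p(p-2)}{(n+p)(n+p+2)}$.
The Funk--Hecke formula yields
\begin{equation}\label{eq_first_order}
W_\eps=1+\eps\,\frac{p(p-2)}{n+p+2}\,Y+o(\eps)\qquad\text{uniformly on }\Sn .
\end{equation}

\emph{The mean.}
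Polar coordinates give $\langle W_\eps\rangle=I(K_\eps)/I(B)$, where
\[
I(K)=\int_K\int_K|x-y|^{p-n}\,dx\,dy .
\]
Let $\mu_j$ be the eigenvalue of the kernel $|u-v|^{p-n}$ on spherical harmonics of degree $j$.
The Funk--Hecke and Rodrigues formulas give the well-known recursion
\begin{equation}\label{eq_mu}
(2j+n+p-2)\,\mu_{j+1}=(2j+n-p)\,\mu_j .
\end{equation}
The potential $U(x)=\int_B|x-y|^{p-n}dy$ is radial and of class $C^1$.
By the divergence theorem, its radial derivative on $\Sn$ is $-\mu_1$.
The kernel is continuous, so~\eqref{eq_delta} gives
\begin{align*}
I(K_\eps)-I(B)&=2\int U\delta_\eps\,dx+\iint|x-y|^{p-n}\delta_\eps(x)\delta_\eps(y)\,dx\,dy\\
&=nV(B)(\mu_4-\mu_1)\,\eps^2+o(\eps^2).
\end{align*}
With $Y$ replaced by $1$, the same expansion has second order coefficient $nV(B)(\mu_0-\mu_1)$.
By scaling, this coefficient equals $\frac12p(n+p)I(B)$.
From~\eqref{eq_mu},
\[
\frac{\mu_1}{\mu_0-\mu_1}=\frac{n-p}{2(p-1)},\qquad
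1-\frac{\mu_4}{\mu_1}=\frac{2(p-1)\bigl[3(n+3)^2+(p-1)^2-4\bigr]}{(n+p)(n+p+2)(n+p+4)} .
\]
Hence
\begin{equation}\label{eq_mean}
\frac1p\log\langle W_\eps\rangle=\frac{(p-n)\bigl[3(n+3)^2+(p-1)^2-4\bigr]}{2(n+p+2)(n+p+4)}\,\eps^2+o(\eps^2).
\end{equation}

Finally, expand $W_\eps^{n/p}$ to second order about $\langle W_\eps\rangle$.
By~\eqref{eq_first_order} and~\eqref{eq_mean},
\[
\frac1n\log v_p(K_\eps)=\frac{p-n}2\left[\frac{3(n+3)^2+(p-1)^2-4}{(n+p+2)(n+p+4)}-\frac{(p-2)^2}{(n+p+2)^2}\right]\eps^2+o(\eps^2).
\]
The coefficient of $\eps^2$ simplifies to $\frac12(n+4)\lambda_n(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
If $\lambda_n(p)>\lambda_n(q)$, then $v_p(K_\eps)>v_q(K_\eps)$ for small $\eps\ne0$, so~\eqref{eq_conjecture} fails.
The function $\lambda_n$ is positive on $(n,\infty)$ and tends to $0$ at infinity, which gives the assertion for large $q$.
With $x=n+p+2$ and $\beta=\frac{2n+8}{3n+8}<1$, we have
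\[
\lambda_n=(3n+8)\frac{(x-2n-2)(x-\beta)}{x^2(x+2)},\qquad
x\frac{d}{dx}\log\lambda_n=\frac{2n+2}{x-2n-2}+\frac\beta{x-\beta}+\frac2{x+2}-1 .
\]
For $x\ge4n+6$, the last expression is at most $-\frac1{n+2}+\frac1{4n+5}+\frac1{2n+4}<0$.
So $\lambda_n$ is strictly decreasing on $[3n+4,\infty)$.
\end{proof}

\begin{remark}
Expansions of Riesz energies in spherical harmonics are standard; see~\cite{FFMMM}.
Failure for large $q$ can also be seen without computation.
If $K$ is origin-symmetric, then $R_qK\to DK=2K$, so $v_q(K)\to1$ as $q\to\infty$.
If $K$ is not an ellipsoid, then $v_p(K)>1$ for $p>n$ by the theorem of Haddad and Ludwig.
The expansion adds an explicit range of parameters and shows that there the ball is not even a local maximizer.
\end{remark}

\section{Concluding remarks and open questions}\label{sec_conclusion}

The answer to Question~\ref{q_main} is negative in every dimension, and the natural corrected conjecture is that~\eqref{eq_conjecture} holds whenever $p\le n$.
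This is now a theorem in the plane, and for $n-1\le p\le n$ in all dimensions.
Two ranges remain open.

The first is $n\ge3$, $p<n-1$ and $p<q<n$.
Our argument needs $k_0\le1$.
For radial profiles this confines $n-p$ to an interval of bounded length, so a proof for all $p>-1$ needs more than the Riesz inequality for the covariogram.
Theorem~\ref{thm_flotation} supplies the missing information in the plane, and we do not know a substitute in higher dimensions.

The second is $n<p<q$ with $\lambda_n(p)\le\lambda_n(q)$.
We do not know whether the perturbation of degree four is the only obstruction there, even for $n=2$.

\appendix

\section{Proof of Lemma~\ref{lem_negative}}\label{app_technical}

We use the variable $y\in[0,1)$ of~\eqref{eq_disc} in place of $t$, so $\sigma_0$ is the value of $\sigma$ at $y=0$.
We have
\[
1<b<\tfrac32,\qquad\alpha:=-\frac ab\in(0,\tfrac13),\qquad\Lambda=-b\log(1-y^2),\qquad d\nu_a=w(y)\,dy,
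\]
where $w$ is a positive multiple of $(1-y^2)^{a+1/2}$ and hence decreasing.
By Lemma~\ref{lem_pointwise} and~\eqref{eq_planar_bounds}, we may assume $0<\sigma_0<1.355$.
Set
\[
\kappa=0.225\,\sigma_0^3,\qquad F(y)=\int_0^{\sigma(y)}e^{-\alpha s}\bigl(\Theta_y(s)+\kappa\bigr)\,ds .
\]
By~\eqref{eq_constraint} and~\eqref{eq_derivative}, it suffices to prove that $\int_0^1Fw\,dy\ge0$.

\subsection{The width of the peak}

We first note that
\[
t(y)\ge\frac{(1-y^2)^{3/2}}{1+\pi y/2}.
\]
Indeed, the difference of the two sides vanishes at $y=0$ and $y=1$.
Its derivative is $\sqrt{1-y^2}\,(1+\pi y/2)^{-2}(\frac\pi2-\frac4\pi-y)$, which is first positive and then negative.
It follows that
\[
\frac d{dy}\log\frac{Z_*}t=\frac{4\sqrt{1-y^2}}{\pi t}-\frac{2y}{1-y^2}\le\frac4{\pi(1-y^2)} .
\]
Since $Z$ is concave and nondecreasing in $t$, the function $\sigma$ is locally Lipschitz on $[0,1)$, and $Z/t$ is nondecreasing in $y$. Thus
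\begin{equation}\label{eq_slope}
-\sigma'(y)\le\frac6{\pi(1-y^2)}\qquad\text{almost everywhere.}
\end{equation}
By~\eqref{eq_constraint}, $\sigma$ has a first zero $y_1\in(0,1)$.
Integrating~\eqref{eq_slope} gives
\begin{equation}\label{eq_width}
y_1\ge\tanh(\pi\sigma_0/6)\ge0.45\,\sigma_0 .
\end{equation}
The last step uses the concavity of $\tanh$ and $\tanh(1.355\,\pi/6)>0.61>0.45\cdot1.355$.

\subsection{The region where $\sigma\ge0$}

For $0\le s\le1.355$ we have $e^s-1\le s+s^2/2+0.243s^3$; it is enough to check this at the right endpoint.
Since $k_0<0.921$ and $0.4605s^2\le0.079s+0.672s^3$, we get
\begin{equation}\label{eq_cubic}
\Theta_*(s)\ge0.079s-0.4605s^2-0.224s^3\ge-0.9s^3\qquad(0\le s\le\sigma_0).
\end{equation}
Define
\[
\Phi(\tau)=\int_0^\tau e^{-\alpha s}(\kappa-0.9s^3)\,ds\qquad(0\le\tau\le\sigma_0),
\]
and let $\Phi=0$ elsewhere.
Without the weight $e^{-\alpha s}$, the integral would be $0.225\tau(\sigma_0^3-\tau^3)\ge0$.
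The weight is decreasing, so integration by parts gives $\Phi\ge0$.

If $0\le\sigma(y)\le\sigma_0$, then $F(y)\ge\Phi(\sigma(y))$ by~\eqref{eq_shift} and~\eqref{eq_cubic}.
If $\sigma(y)>\sigma_0$, split the integral defining $F$ at $s=\Lambda$.
Lemma~\ref{lem_pointwise} and the bound $\sigma-\Lambda\le\sigma_0$ give $F(y)\ge e^{-\alpha\Lambda}\Phi(\sigma-\Lambda)\ge0$.
So $F\ge\Phi(\sigma)\ge0$ wherever $\sigma\ge0$.
By~\eqref{eq_slope},
\[
\int_0^{y_1}F\,dy\ge\frac\pi6(1-y_1^2)\int_0^{y_1}\Phi(\sigma)(-\sigma')\,dy=\frac\pi6(1-y_1^2)\int_0^{\sigma_0}\Phi(\tau)\,d\tau .
\]
Since $\alpha\sigma_0<0.452$,
\begin{align*}
\int_0^{\sigma_0}\Phi(\tau)\,d\tau&=\kappa\sigma_0^2\int_0^1(1-z)(1-4z^3)e^{-\alpha\sigma_0z}\,dz\\
&\ge\kappa\sigma_0^2\Bigl(\frac3{10}-0.452\int_0^1z(1-z)(1-4z^3)_+\,dz\Bigr)\ge0.26\,\kappa\sigma_0^2 .
\end{align*}
Here the last integral equals $\frac3{10}4^{-2/3}-\frac1{24}<0.078$. Therefore
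\begin{equation}\label{eq_gain}
\int_0^{y_1}Fw\,dy\ge0.136\,w(y_1)(1-y_1^2)\,\kappa\sigma_0^2 .
\end{equation}

\subsection{The region where $\sigma<0$}

Let $y>y_1$ and $\sigma(y)<0$, and put $\theta=1-k(y)$.
By~\eqref{eq_planar_bounds},
\[
\theta\ge1+b\bigl(y^2+\tfrac12y^4-0.614\bigr)\ge0.079+1.5y^2 .
\]
The middle expression is affine in $b$, so the second inequality only has to be checked for $b=1$ and $b=3/2$.

The function $g(r)=-\Theta_y(-r)=r+(\theta-1)(1-e^{-r})$ is increasing for $r\ge0$.
For $0\le r\le1$ we have $0.63r\le1-e^{-r}\le r$, and hence
\[
g(r)\ge r\min\{\theta,\ 0.37+0.63\theta\}\ge r\min\{0.079+1.5y^2,\ 0.41+0.945y^2\}\ge r(y+0.15)^2 .
\]
Put $r_0=\kappa/(y+0.15)^2$.
By~\eqref{eq_width}, $r_0\le0.225\sigma_0^3/(0.45\sigma_0+0.15)^2$.
This bound increases with $\sigma_0$ and is less than $0.98$ at $\sigma_0=1.355$.
So $r_0<1$, and $g(r)\ge\kappa$ for $r\ge r_0$. Consequently,
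\begin{align*}
F(y)=\int_0^{|\sigma(y)|}e^{\alpha r}(g(r)-\kappa)\,dr
&\ge-\kappa\int_0^{r_0}e^{r/3}\Bigl(1-\frac r{r_0}\Bigr)dr\\
&\ge-\kappa r_0\int_0^1e^{z/3}(1-z)\,dz\ge-\frac{0.561\,\kappa^2}{(y+0.15)^2},
\end{align*}
because the last integral equals $9(e^{1/3}-\frac43)<0.561$.
This lower bound also holds where $\sigma\ge0$, since $F\ge0$ there.
Integrating over $(y_1,1)$ gives
\begin{equation}\label{eq_loss}
\int_{y_1}^1Fw\,dy\ge-\frac{0.561}{1.15}\,w(y_1)\,\kappa^2\frac{1-y_1}{y_1+0.15}
\ge-0.11\,w(y_1)\,\kappa\sigma_0^3\,\frac{1-y_1}{y_1+0.15}.
\end{equation}

\subsection{Conclusion of the proof}

By~\eqref{eq_gain} and~\eqref{eq_loss}, it is enough to show that
\[
0.136\,(1+y_1)(y_1+0.15)\ge0.11\,\sigma_0 .
\]
The arithmetic--geometric mean inequality and~\eqref{eq_width} give
\[
(1+y_1)(y_1+0.15)\ge\bigl(1.15+2\sqrt{0.15}\bigr)y_1\ge1.92\,y_1\ge0.864\,\sigma_0 .
\]
Since $0.136\cdot0.864>0.117$, the lemma follows. \qed

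\end{document}
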